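# Sharp Thouless times of the circular Rosenzweig-Porter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The circular Rosenzweig-Porter model has an ergodic ($\gamma<1$), a fractal ($1<\gamma<2$), and a localized ($\gamma>2$) phase. Numerical work has suggested that its spectral form factor first meets the random matrix ramp at a Thouless time of order $N^{\gamma-1}$ in the fractal phase, where $N$ is the matrix dimension. Here this problem is solved analytically. For the unitary class, the form factor is obtained exactly at finite $N$. Its first intersection with the ramp lies asymptotically at $N/2$, $N/4$, and $N$ in the three phases, so a single spectral quantity jumps at both transitions. An average over $N^\mu$ samples intersects the ramp much earlier, at a time proportional to $(2-\gamma+\mu/2)N^{\gamma-1}\ln N$. For every Dyson index $\beta>0$, the Thouless time defined by a tolerance is determined sharply, and the form factor is shown to have an algebraic tail proportional to $\beta-2$. For $\beta<2$, this tail produces an intersection at three times the tolerance time.

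## I. Introduction

The spectral form factor measures level correlations on all scales at once. The time at which it joins the random matrix prediction, called the Thouless time, is a standard diagnostic of ergodicity breaking [1]. It is defined either as the first time at which the two curves agree within a tolerance, or as the first time at which they intersect.

The Rosenzweig-Porter model [2] is a natural test of this diagnostic because its phase diagram is known [3]. Its circular version [4] has a flat density of states and needs no unfolding. Buijsman [5] studied the unitary class of this model numerically, using the first intersection. He found a Thouless time of order one for $\gamma<1$ and approximately $N^{\gamma-1}$ for $\gamma>1$, and concluded that the form factor detects the transition at $\gamma=1$. Short-range statistics were used to locate the transition at $\gamma=2$.

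Analytical results are available in several limits. For the complex Hermitian model at $\gamma=2$, the limiting form factor was found by Pandey [6] and by Kunz and Shapiro [7]. Its exponential decay on the time scale $N^{\gamma-1}$ is known as well [3,8,9]. Counting statistics on the corresponding energy scale have been computed with replicas [10,11], and mesoscopic central limit theorems have been proved for Dyson Brownian motion [12,13]. On the circle, Forrester and Nagao [14] found the correlations between Poissonian initial levels and the levels at a later time. Forrester, Kieburg, Li, and Zhang [15] found the exact form factor for unitary Brownian motion started at the identity, with a dip time governed by the Lambert function. Leading-order results do not locate an intersection in the fractal phase. The ramp itself tends to zero on the time scale $N^{\gamma-1}$, and an intersection depends on the sign of a still smaller difference.

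This work controls that difference. With $\Gamma\propto N^{1-\gamma}$ defined in Eq. (2), the results in the fractal phase are as follows.

| Definition | Dyson index | Thouless time as $N\to\infty$ |
|---|---|---|
| Fixed tolerance | $\beta>0$ | $(2-\gamma)\Gamma^{-1}\ln N$ |
| First intersection | $\beta<2$ | $3(2-\gamma)\Gamma^{-1}\ln N$ |
| First intersection | $\beta=2$ | $N/4$ |
| First intersection | $\beta>2$ | at least of order $N^{(2\gamma-1)/3}/\ln^2N$ |
| First intersection, $N^\mu$ samples | $\beta=2$ | $(2-\gamma+\mu/2)\Gamma^{-1}\ln N$ |

The conclusion of Ref. [5] that the form factor detects $\gamma=1$ is thereby proved, and its scaling law is corrected. In the unitary class, an intersection near $N^{\gamma-1}$ is a sampling effect. The intersection of the ensemble average occurs at times of order $N$, and it separates all three phases.

Section II defines the model and simplifies its generator. Section III defines the probes and treats general $\beta$. Section IV solves the unitary class. Section V gives conclusions and open questions.

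## II. Circular Rosenzweig-Porter model and its generator

Let the eigenphases $\theta_1,\dots,\theta_N$ be initially independent and uniform on the circle. They evolve by circular Dyson Brownian motion [16],

$$
d\theta_n=dB_n+\frac b2\sum_{m\ne n}\cot\Big(\frac{\theta_n-\theta_m}{2}\Big)ds,\qquad b=\frac\beta2, \tag{1}
$$

where the $B_n$ are independent standard Brownian motions. The process exists for every $\beta>0$ [17], and the circular $\beta$ ensemble is stationary. The model is the state at time $s=cN^{-\gamma}$, with $c>0$. The case $\beta=1$ is the ensemble of Ref. [4]. The case $\beta=2$, $c=1/2$ is the Brownian motion defined in Ref. [5]. The QR procedure used there for sampling is not analyzed here. Put

$$
\Gamma=bNs=bcN^{1-\gamma},\qquad g=N\Gamma,\qquad \kappa=1-\frac2\beta . \tag{2}
$$

Constants $C$ depend only on $\beta$ and may change from line to line. Limits are taken at fixed $\beta$, $\gamma$, and $c$.

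For $j\ge1$, let $p_j=\sum_ne^{ij\theta_n}$. Regard $p_j$ and $\bar p_j$ as independent variables, with derivatives $\partial_j$ and $\bar\partial_j$. By Itô's formula, the generator of Eq. (1) acts on polynomials in these variables as

$$
L=L_++L_-+ND_2+Y+\bar Y. \tag{3}
$$

Here a bar exchanges barred and unbarred variables, $L_-=\bar L_+$, all indices are positive, and

$$
\begin{aligned}
L_+&=-\frac12\sum_j\big[bNj+(1-b)j^2\big]p_j\partial_j-\frac12\sum_{i,j}\big[b(i+j)p_ip_j\partial_{i+j}+ij\,p_{i+j}\partial_i\partial_j\big],\\
D_k&=\sum_jj^k\partial_j\bar\partial_j,\qquad Y=\sum_{i,j}(i+j)j\,p_i\partial_{i+j}\bar\partial_j .
\end{aligned} \tag{4}
$$

This is the standard collective-field form of the Calogero-Sutherland operator [18,19]. Its two chiral halves are known to decouple at large $N$ [20,21]. Wick ordering gives the following exact form of this decoupling.

**Lemma 1.** With $G=D_1/b$,

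$$
\tilde L:=e^GLe^{-G}=L_++L_-+\kappa D_3 . \tag{5}
$$

*Proof.* Conjugation replaces $p_j$ by $p_j+(j/b)\bar\partial_j$ and $\bar p_j$ by $\bar p_j+(j/b)\partial_j$. With $Z=\sum_{i,j}ij(i+j)\partial_{i+j}\bar\partial_i\bar\partial_j$, this gives

$$
e^GL_+e^{-G}=L_+-\frac N2D_2+\frac\kappa2D_3-Y-\frac{Z+\bar Z}{2b},\qquad e^GYe^{-G}=Y+\frac Zb .
$$

Adding these, their barred versions, and $ND_2$ gives Eq. (5). ∎

Give $p_j$ the weight $j$, and let $\mathcal H_m$ be the space of polynomials in the $p_j$ that are homogeneous of weight $m$. The finite-dimensional space $\mathcal V_n=\bigoplus_{m\le n}\mathcal H_m\otimes\bar{\mathcal H}_m$ is invariant under $L$ and $G$. The average of $F\in\mathcal V_n$ at time $s$ is therefore

$$
\langle F\rangle=\phi\big(e^{s\tilde L}e^GF\big),\qquad \phi(F):=\langle e^{-G}F\rangle_0, \tag{6}
$$

where $\langle\cdot\rangle_0$ is the average over the initial phases. For example, $\phi(p_m\bar p_m)=N-m/b$.

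For $v>0$, define a Hilbert norm in which monomials are orthogonal and $\|\prod_jp_j^{k_j}\|_v^2=\prod_jv^{k_j}k_j!$. The adjoint of $p_j$ is then $v\partial_j$. For $f\in\mathcal H_m$ and $k\ge1$, the identity $\sum_jjp_j\partial_jf=mf$ implies

$$
\sum_jj^k\|\partial_jf\|_v^2\le\frac{m^k}{v}\|f\|_v^2,\qquad \sum_{i,j}ij\|\partial_i\partial_jf\|_v^2\le\frac{m^2}{v^2}\|f\|_v^2. \tag{7}
$$

An unlabeled norm has $v=4N$. On $\mathcal V_n$, let $\|F\|_{\rm tr}$ be the infimum of $\sum_l\|f_l\|\|f_l'\|$ over all decompositions $F=\sum_lf_l\bar f_l'$ in which $f_l$ and $f_l'$ are homogeneous of equal weight. Set

$$
\delta=\delta(n)=C_0\sqrt{n\ln(en)/N},
$$

where $C_0\ge1$ is a sufficiently large constant depending only on $\beta$.

**Lemma 2.** Suppose $\delta(n)\le1/4$ and $m\le n$.

(i) On $\mathcal H_m$, one has $L_+=-bNm/2+R$ with $\|R\|\le\delta bNm/2$.

(ii) On $\mathcal H_m\otimes\bar{\mathcal H}_m$, one has $\|D_kF\|_{\rm tr}\le m^k\|F\|_{\rm tr}/(4N)$ for $k\ge1$.

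(iii) On $\mathcal V_n$, one has $|\phi(F)|\le C\|F\|_{\rm tr}$.

*Proof.* (i) The diagonal part of $R$ has norm at most $|1-b|m^2/2$. For the other two parts, take unit vectors $f,f'\in\mathcal H_m$. Use the Cauchy-Schwarz inequality, Eq. (7), and the bounds $\sum_{i+j=l}l^2/(ij)\le2l\ln(el)$ and $\sum_{i+j=l}ij\le l^3$. They give

$$
\begin{aligned}
v^2\sum_{i,j}(i+j)\|\partial_i\partial_jf'\|\,\|\partial_{i+j}f\|&\le m^{3/2}\sqrt{2v\ln(em)},\\
v\sum_{i,j}ij\,\|\partial_{i+j}f'\|\,\|\partial_i\partial_jf\|&\le m^{5/2}/\sqrt v .
\end{aligned}
$$

These bound the matrix elements of the two cubic terms of $L_+$. Since $m\le N$, (i) follows.

(ii) Apply the Cauchy-Schwarz inequality and Eq. (7) to $F=f\bar f'$.

(iii) The claim is that, with $k$ independent uniform phases, every polynomial $f$ in the $p_j$ of weight at most $n$ obeys

$$
\langle|f|^2\rangle_{k\text{ phases}}\le\|f\|^2_{N+3k}. \tag{8}
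$$

This is clear for $k=0$. Assume it for $k$, and put $v=N+3k$. Different weights are orthogonal on both sides, so $f$ may be taken homogeneous. Then $|f|$ is rotation invariant, and the additional phase may be set to zero. This replaces $f$ by $e^{\mathcal D}f$, with $\mathcal D=\sum_j\partial_j$.

By Eq. (7), the norm of $\mathcal D$ on weights up to $n$ is at most $\sqrt{n\ln(en)/v}\le1$. The vectors $\partial_jf$ are mutually orthogonal, and $(e^{\mathcal D}-1)f$ is orthogonal to $f$. Hence

$$
\|e^{\mathcal D}f\|_v^2\le\|f\|_v^2+(e-1)^2\sum_j\|\partial_jf\|_v^2\le\|f\|_v^2+3\frac{d}{dv}\|f\|_v^2\le\|f\|_{v+3}^2 .
$$

The last step uses convexity in $v$. This proves Eq. (8). Taking $k=N$ gives $|\langle F\rangle_0|\le\|F\|_{\rm tr}$. By (ii), $e^{-G}$ has norm at most $e^{n/(4bN)}$, and (iii) follows. ∎

Part (i) implies that, on $\mathcal H_m$ and for $u\ge0$,

$$
\|e^{uL_+}\|\le e^{-(1-\delta)bNmu/2},\qquad \|e^{uL_+}-e^{-bNmu/2}\|\le\delta . \tag{9}
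$$

## III. Long-range spectral statistics for general $\beta$

For integer $t\ge1$, the spectral form factor is

$$
K(t)=\frac1N\langle|p_t|^2\rangle .
$$

Let $K_\beta(t)$ be its value in the circular $\beta$ ensemble. For fixed $\epsilon>0$, the two definitions of the Thouless time are

$$
t_\epsilon=\min\{t:|\ln K(t)-\ln K_\beta(t)|<\ln(1+\epsilon)\},\qquad t_\times=\min\{t:K(t)\le K_\beta(t)\}.
$$

Write $\tau=t/N$ and $X=\Gamma t$.

**Theorem 1.** Let $\beta>0$ and $\delta=\delta(t)\le1/4$. For every $s\ge0$,

$$
\big|K(t)-K_\beta(t)-e^{-X}-T(t)\big|\le C\delta(1+X)e^{-(1-\delta)X}+C|\kappa|\delta^3\tau^2, \tag{10}
$$

where

$$
T(t)=\frac{\kappa t^2}{bN^3}\sum_{m=1}^{t-1}e^{-\Gamma m}\int_0^{\Gamma(t-m)}y^2e^{-y}\,dy . \tag{11}
$$

*Proof.* Since $e^Gp_t\bar p_t=p_t\bar p_t+t/b$, Eq. (6) gives

$$
NK(t)=t/b+\phi(F(s)),\qquad F(s)=e^{s\tilde L}p_t\bar p_t .
$$

Expand $F=\sum_kF^{(k)}$ in the Dyson series in $\kappa D_3$. The series terminates because $D_3$ lowers the weight. For any $H\in\mathcal V_t$, Lemma 2(ii) and Eq. (9) give

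$$
\int_0^\infty\|\kappa D_3e^{u(L_++L_-)}H\|_{\rm tr}\,du\le\frac{|\kappa|\tau^2}{3b}\|H\|_{\rm tr}.
$$

As $e^{u(L_++L_-)}$ is a contraction, it follows that

$$
\|F^{(k)}(s)\|_{\rm tr}\le4N\Big(\frac{|\kappa|\tau^2}{3b}\Big)^k \tag{12}
$$

for all $s$. The ratio in parentheses is at most $1/2$ if $C_0$ is large.

As $s\to\infty$, the components of positive weight vanish and $F(s)$ tends to a constant $F(\infty)$. Equation (6) also holds with the stationary initial law, so $NK_\beta(t)=t/b+F(\infty)$. In particular, Eq. (12) recovers the known estimate [22]

$$
K_\beta(t)=\tau/b+O(\tau^2). \tag{13}
$$

It remains to evaluate $K-K_\beta=N^{-1}[\phi(F(s))-F(\infty)]$ order by order. Let $f_u=e^{uL_+}p_t$.

*Order zero.* Here $F^{(0)}=f_s\bar f_s$, with $f_s=e^{-X/2}e^{sR}p_t$. By Lemma 2,

$$
N^{-1}\phi(F^{(0)})=e^{-X}\big[1-\tau/b+O(e^{\delta X}-1)\big].
$$

This equals $e^{-X}$ within the first error term of Eq. (10).

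*Orders two and higher.* By Eq. (12), these contribute $O(\kappa^2\tau^4)$. This is within the second error term because $\tau\le\delta^2$.

*Order one.* One has

$$
F^{(1)}(s)=\kappa\int_0^s\sum_{j=1}^tj^3\psi_j\bar\psi_j\,du,\qquad \psi_j=e^{(s-u)L_+}\partial_jf_u .
$$

Put $\sigma=bNtu$. The term $j=t$ is a scalar, with $|\psi_t|^2\le e^{-(1-\delta)\sigma}$. After its limit is subtracted, it contributes $O(\tau^2e^{-(1-\delta)X})$.

For $j<t$, write $f_u=e^{-\sigma/2}(p_t+uRp_t+\rho)$. Lemma 2(i) gives

$$
\|uRp_t\|\le\delta\sigma\|p_t\|,\qquad \|\rho\|\le\delta^2\sigma^2e^{\delta\sigma/2}\|p_t\|.
$$

By Eq. (4), $\partial_j(p_t+uRp_t)=-btu\,p_{t-j}$. The leading part of $\psi_j$ is thus

$$
\psi_j^0=-btu\,e^{-\sigma/2}e^{-bN(t-j)(s-u)/2}p_{t-j}.
$$

Equations (7) and (9) yield

$$
\sum_{j<t}j^3\|\psi_j^0\|^2\le Ct^3\delta^2e^{-\sigma/2},\qquad \sum_{j<t}j^3\|\psi_j-\psi_j^0\|^2\le Ct^3\delta^4e^{-\sigma/2}.
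$$

Replacing $\psi_j$ by $\psi_j^0$ therefore changes $K$ by at most

$$
\frac{C|\kappa|}N\int_0^\infty t^3\delta^3e^{-\sigma/2}du=O(|\kappa|\delta^3\tau^2).
$$

With $m=t-j$, the remaining contribution is

$$
\kappa b^2t^2\sum_{m=1}^{t-1}\Big(1-\frac m{bN}\Big)(t-m)^3e^{-\Gamma m}\int_0^su^2e^{-bN(t-m)u}du=T(t)+O(|\kappa|\tau^4).
$$

This proves Eq. (10). ∎

The tail $T$ has a heuristic interpretation. At relative local density $\varrho$, the equilibrium form factor is $\tau/b+\kappa\tau^2/(b\varrho)+\cdots$. Long-wavelength fluctuations of $\varrho$ left over from the Poissonian start have variance about $2/g$. Averaging over them adds $2\kappa\tau^2/(bg)$, which agrees with Eq. (15) below.

Let $W$ be the Lambert function, defined by $W(y)e^{W(y)}=y$ for $y>0$. The symbol $\simeq$ means that the ratio tends to one.

**Theorem 2.** (a) Let $\beta>0$. If $\gamma<1$, then $t_\epsilon=1$ for large $N$. If $1\le\gamma<2$, then

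$$
t_\epsilon=\frac{W(bg/\epsilon)+o(1)}{\Gamma}+O(1)\simeq\frac{2-\gamma}{bc}N^{\gamma-1}\ln N. \tag{14}
$$

(b) Let $1<\gamma<2$. Uniformly for $X\le g^{1/3}/\ln^2N$,

$$
K(t)-K_\beta(t)=e^{-X}[1+o(1)]+\frac{2\kappa X^2}{bg^3}[1+o(1)]. \tag{15}
$$

For $\beta\ge2$, it follows that $t_\times>g^{1/3}/(\Gamma\ln^2N)$ for large $N$. For $\beta<2$,

$$
\Gamma t_\times=2W\Big(\sqrt{bg^3/(8|\kappa|)}\Big)+o(1),\qquad\text{so that}\qquad t_\times\simeq3t_\epsilon . \tag{16}
$$

*Proof.* (a) Equation (11) gives $|T|\le C\tau^3$. For $\gamma<1$, Eqs. (10) and (13) then give $K(1)/K_\beta(1)\to1$. For $1\le\gamma<2$, they give

$$
\frac{K(t)}{K_\beta(t)}-1=\frac{bg\,e^{-X}}{X}[1+o(1)]+o(1)
$$

uniformly for $X\le2\ln N$. The function $bg\,e^{-X}/X$ has logarithmic derivative below $-1$, and it equals $\epsilon$ at $X=W(bg/\epsilon)$. Rounding $t$ to an integer gives Eq. (14).

(b) In the stated range, $\delta\le C\sqrt{X\ln N/g}$. Hence $\delta(1+X)\to0$ and $\delta^3\tau^2=o(X^2/g^3)$. Also, $|T|\le2|\kappa|X^2/(bg^3)$.

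For $X\le\ln g$, the quantity $X^2/g^3$ is $o(e^{-X})$, so Eq. (15) holds. For $X>\ln g$, the sum in Eq. (11) equals $[2+o(1)]/\Gamma$ because $\Gamma\to0$ and $X\to\infty$, so Eq. (15) holds again.

If $\kappa\ge0$, the right side of Eq. (15) is positive. If $\kappa<0$, its sign changes within $o(1)$ of the root of $X^2e^X=bg^3/(2|\kappa|)$, and it is positive before that. This gives Eq. (16). ∎

The logarithm in Eq. (14) is what one would guess by equating the known exponential decay with the ramp. Theorem 1 supplies the accuracy needed to prove it. The factor three in Eq. (16) comes from the tail, which is a nonlinear effect.

## IV. Long-range spectral statistics of the unitary model

Now let $\beta=2$, so that $K_\beta(t)=K_{\rm CUE}(t)=\min(t/N,1)$. The coupling $\kappa$ vanishes and Eq. (6) can be evaluated in closed form. Put

$$
x=st,\qquad q=e^{-x},\qquad w=(e^x-1)^2 .
$$

At fixed $N$ and $t$, define

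$$
a(x)=q^{N+t-1}P(w),\qquad P(w)=\sum_{j\ge0}\binom{N-1}j\binom{t-1}j\frac{w^j}{j+1}. \tag{17}
$$

**Theorem 3.** For all $N,t\ge1$ and $s>0$,

$$
K(t)=a(x)+t\int_0^xa(x')\,dx'=K_{\rm CUE}(t)+a(x)-t\int_x^\infty a(x')\,dx' . \tag{18}
$$

*Proof.* By Eq. (6), $NK=t+\phi(f_s\bar f_s)$ with $f_s=e^{sL_+}p_t$. Three standard facts about the hook Schur functions $S_i=s_{(t-i,1^i)}$, $0\le i<t$, determine $f_s$ [23,24]:

- The power sum is $p_t=\sum_i(-1)^iS_i$.
- At $b=1$, the cubic part of $-L_+$ is the cut-and-join operator. Its eigenvalue on $S_i$ is $t(t-1-2i)/2$.
- With $[z^t]$ denoting a coefficient, $(1-q^{-1})\sum_i(-q)^{-i}S_i=[z^t]E(z)$, where

$$
E(z)=\exp\sum_j(1-q^{-j})\frac{p_jz^j}j=\prod_n\frac{1-ze^{i\theta_n}/q}{1-ze^{i\theta_n}} .
$$

Consequently, $f_s=q^{(N+t-1)/2}(1-q^{-1})^{-1}[z^t]E(z)$.

Work with formal power series and set $u=zz'$. The operator $e^{-G}$ multiplies $E(z)\bar E(z')$ by

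$$
\exp\Big[-\sum_j(1-q^{-j})^2\frac{u^j}j\Big]=1-\frac{wu}{(1-u/q)^2}.
$$

Independence of the initial phases gives $\langle E(z)\bar E(z')\rangle_0=[1+wu/(1-u)]^N$. Substituting $u=q\zeta$ leads to

$$
NK(t)=t+[\zeta^t]\Big(\frac q{(1-q)^2}-\frac\zeta{(1-\zeta)^2}\Big)\Psi^N,\qquad \Psi=q+\frac{(1-q)^2\zeta}{1-q\zeta}. \tag{19}
$$

The binomial theorem shows that $q(1-q)^{-2}[\zeta^t]\Psi^N=Na(x)$. Let $B(q)=[\zeta^t]\,\zeta(1-\zeta)^{-2}\Psi^N$, so that $NK=t+Na-B$. Since

$$
\partial_q\Psi=\frac{(1-\zeta)^2}{(1-q\zeta)^2},\qquad \partial_\zeta\Psi=\frac{(1-q)^2}{(1-q\zeta)^2},
$$

one has $qB'(q)=tNa(x)$. At $q=1$, $\Psi=1$ and $B=t$. At $q=0$, $\Psi=\zeta$ and $B=\max(t-N,0)$. Integrating from these two endpoints gives the two forms of Eq. (18). ∎

As a check, take $\gamma=2$ and let $N\to\infty$ at fixed $\tau<1$. Equation (18) becomes

$$
K-K_{\rm CUE}\to\frac2\pi\int_{-1}^1\sqrt{1-y^2}\,\frac{1+2y\sqrt\tau}{1+\tau+2y\sqrt\tau}\,e^{-c\tau(1+\tau+2y\sqrt\tau)}dy .
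$$

This is the result of Refs. [6,7]; see Eq. (4.9) of Ref. [7]. Its integrand is nonnegative for $\tau\le1/4$, which suggests a late intersection. The finite-$N$ formula shows that this persists throughout the fractal phase and changes at $\gamma=1$.

**Theorem 4.** Let $1\le t\le N$ and $\Delta=N-2t(1+e^{-st})$. Then

$$
K(t)>K_{\rm CUE}(t)\ \text{ if }\ \Delta>4,\qquad K(t)<K_{\rm CUE}(t)\ \text{ if }\ \Delta<-12-\frac8{st}. \tag{20}
$$

Let $t_*\in(N/4,N/2)$ be the unique solution of $2t_*(1+e^{-st_*})=N$. For $\gamma<2$ and large $N$,

$$
-4<t_\times-t_*\le13+\frac{32}{Ns}. \tag{21}
$$

Moreover,

$$
\lim_{N\to\infty}\frac{t_\times}N=
\begin{cases}
1/2,&\gamma<1,\\
\tau_c,&\gamma=1,\\
1/4,&1<\gamma<2,\\
1,&\gamma>2,
\end{cases}
\qquad\text{where }\ 2\tau_c(1+e^{-c\tau_c})=1 . \tag{22}
$$

*Proof.* Let $r(x)=-a'(x)/a(x)$. Equation (18) reads

$$
K-K_{\rm CUE}=\int_x^\infty[r(x')-t]\,a(x')\,dx', \tag{23}
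$$

so the task is to compare $r$ with $t$.

*Step 1: a mean and a variance.* Normalize the terms of $P(w)$ to a probability distribution on $j$, with mean $\nu$ and variance $V$. Differentiating Eq. (17) gives

$$
r-t=N-1-\frac{2\nu}{1-q}. \tag{24}
$$

The coefficients of $P$ obey $(j+1)(j+2)P_{j+1}=(N-1-j)(t-1-j)P_j$. Multiplying by $w^{j+1}$ and summing yields

$$
V+\nu(\nu+1)=w\big[V+(N-1-\nu)(t-1-\nu)\big]. \tag{25}
$$

In terms of a Jacobi polynomial,

$$
P(w)=t^{-1}(1-w)^{t-1}P_{t-1}^{(1,N-t)}\Big(\frac{1+w}{1-w}\Big).
$$

The zeros of the Jacobi polynomial lie in $(-1,1)$, so all zeros of $P$ are negative. The distribution is therefore that of a sum of $t-1$ independent Bernoulli variables. Hence

$$
0\le V\le\min(\nu,t-1-\nu),\qquad \nu\le wP'(0). \tag{26}
$$

*Step 2: the decay rate.* The function $Q(y)=q^2y^2-(1-q)^2(N-y)(t-y)$ increases on $[0,t]$ and has one zero $\nu_*$ there. Equations (25) and (26) give $Q(\nu)\le0\le Q(\nu+1)$. Thus $\nu_*-1\le\nu\le\nu_*$. The Cauchy-Schwarz inequality also gives

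$$
\frac{\nu_*}{1-q}=\nu_*+\sqrt{(N-\nu_*)(t-\nu_*)}\le\sqrt{Nt}\le N. \tag{27}
$$

Put $\nu_0=N(1-q)/2$. Direct substitution gives $Q(\nu_0)=N(1-q)^2\Delta/4$. Factoring $Q(\nu_0)-Q(\nu_*)$ gives $Q(\nu_0)=(\nu_0-\nu_*)J$, with

$$
J=q^2(\nu_0+\nu_*)+(1-q)^2(N+t-\nu_0-\nu_*).
$$

From $0\le\nu_*\le t$ one gets $J\ge N(1-q)/2$. From Eq. (27) one gets $J\le2N(1-q)$. Using these bounds and $1/(1-q)\le1+1/x$ in Eq. (24) gives

$$
\lambda\Delta-1\le r-t\le\lambda\Delta+1+\frac2x,\qquad \lambda=\frac{N(1-q)}{2J}\in\Big[\frac14,1\Big]. \tag{28}
$$

*Step 3: the sign.* When $x$ is replaced by $x+u$ at fixed $t$, the quantity $\Delta=N-2t(1+e^{-x})$ increases by an amount between $0$ and $2tu$. If $\Delta>4$, the integrand of Eq. (23) is therefore positive. This proves the first half of Eq. (20).

If $\Delta\le0$, Eq. (28) gives $r(x+u)-t\le\Delta/4+1+2/x+2tu$. Integrate this bound and apply Jensen's inequality with the density $te^{-tu}$:

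$$
\frac t{a(x)}\int_0^\infty a(x+u)\,du\ge\int_0^\infty te^{-tu}e^{-(\Delta/4+1+2/x)u-tu^2}du\ge\exp\Big(-\frac{\Delta/4+3+2/x}t\Big).
$$

The last expression exceeds one when $\Delta<-12-8/x$. With Eq. (18), this proves the second half of Eq. (20).

*Step 4: the phases.* At fixed $s$,

$$
\frac{d\Delta}{dt}=-2\big[1+(1-x)e^{-x}\big]\le-2(1-e^{-2})<-1 .
$$

So $t_*$ is unique. The first condition in Eq. (20) holds for $t\le t_*-4$. The second holds for $t\ge t_*+12+32/(Ns)$, since $t_*>N/4$. For $\gamma<2$ one has $1/(Ns)=o(N)$. This proves Eq. (21) and the first three cases of Eq. (22).

For $\gamma>2$ and $t\le N$, Eq. (18) gives $K(t)\ge a(x)\ge e^{-2N^2s}$. Hence $t_\times\ge N[1-o(1)]$. At $t=N$, Eqs. (24) and (26) give

$$
r-t\ge(N-1)\big[1-(N-1)e^x(e^x-1)\big].
$$

This is positive for all $x\le Ns$ once $N^2s$ is small. By the first form of Eq. (18), $K(N)=1-\int_0^{Ns}(r-t)a\,dx<1$. Thus $t_\times\le N$. ∎

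Equations (24) and (27) also give $r\ge(\sqrt N-\sqrt t)^2-1$. For $\gamma<2$, the difference $K-K_{\rm CUE}$ near $t_\times$ is therefore exponentially small in $N^{2-\gamma}$. The form factor is not self-averaging [25], so a finite sample meets the ramp much sooner.

To quantify this, let $\hat K(t)$ be the mean of $|p_t|^2/N$ over $M$ independent spectra. Let $\hat t_\times$ be the first $t$ with $\hat K(t)\le K_{\rm CUE}(t)$. Up to interpolation between integers, this is the estimator used in Ref. [5].

**Theorem 5.** Let $M=\lceil N^\mu\rceil$ with fixed $\mu>0$. If $\gamma<1$, then $\Pr(\hat t_\times=j)\to2^{-j}$ for every $j\ge1$. If $1\le\gamma<2$, then, in probability,

$$
\frac{\hat t_\times}{N^{\gamma-1}\ln N}\to\frac{2-\gamma+\mu/2}{c}. \tag{29}
$$

*Proof.* Put $I_t=|p_t|^2/t$ and $\eta_t=Ne^{-\Gamma t}/t$, and let $\hat I_t$ be the sample mean of $I_t$. First let $1\le\gamma<2$, and consider times with $\Gamma t=O(\ln N)$. Theorem 1 with $\kappa=0$ gives

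$$
\langle I_t\rangle=1+\eta_t[1+o(1)]. \tag{30}
$$

For higher moments, apply Eq. (6) to $\prod_{i=1}^k|p_{t_i}|^2$ with $k\le3$. The operator $e^G$ sums over partial pairings of factors $p_t$ with factors $\bar p_t$, and each pair contributes $t$. The complete pairings give the moments of independent complex Gaussian variables. Every other term retains a product of some of the $|p_{t_i}|^2$. By Lemma 2(iii) and Eq. (9), the evolved product is bounded by one factor $CNe^{-(1-\delta)\Gamma t_i}$ for each retained index, where $\delta=\delta(\sum_it_i)$. Since $\delta\Gamma t_i\to0$,

$$
\Big\langle\prod_iI_{t_i}\Big\rangle=\Big\langle\prod_i\xi_{t_i}\Big\rangle+O\Big(\prod_i(1+\eta_{t_i})-1\Big). \tag{31}
$$

Here $\xi_1,\xi_2,\dots$ are independent exponential variables of mean one.

Let $\alpha=2-\gamma+\mu/2$ and fix a small $\varepsilon>0$. If $\Gamma t\le(\alpha-\varepsilon)\ln N$, then $M\eta_t^2\ge N^{\varepsilon}$ for large $N$. The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ and the exponential Markov inequality give

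$$
\Pr(\hat I_t\le1)\le\exp\Big[-\frac{M(\langle I_t\rangle-1)^2}{2\langle I_t^2\rangle}\Big]\le\exp\big[-N^{\min(\mu,\varepsilon)}/C\big].
$$

A union bound over fewer than $N$ times excludes an intersection in this range with probability tending to one.

Next fix $l$, and choose $l$ distinct integers $t$ with $\alpha+\varepsilon\le\Gamma t/\ln N\le\alpha+2\varepsilon$. At these times $\sqrt M\eta_t\to0$. By Eqs. (30) and (31), the variables $I_t$ have means $1+o(M^{-1/2})$, a covariance matrix tending to the identity, and bounded third moments. Lyapunov's central limit theorem shows that the $l$ variables $\sqrt M(\hat I_t-1)$ converge to independent standard normal variables. The probability that all are positive tends to $2^{-l}$. As $l$ and $\varepsilon$ are arbitrary, Eq. (29) follows.

For $\gamma<1$ and fixed times, the factors $Ne^{-(1-\delta)\Gamma t_i}$ decay faster than any power of $N$. The same central limit theorem then applies to $t=1,\dots,l$, and gives $\Pr(\hat t_\times>l)\to2^{-l}$. ∎

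Theorem 5 has both features reported in Ref. [5]: a time of order one for $\gamma<1$, and growth with the exponent $\gamma-1$ in the fractal phase. It adds a logarithmic factor whose coefficient depends on the number of samples.

## V. Conclusions and outlook

The spectral form factor of the unitary Rosenzweig-Porter model was obtained exactly at finite dimension. Its first intersection with the ramp, in units of $N$, tends to $1/2$, $1/4$, and $1$ in the ergodic, fractal, and localized phases. The ensemble-averaged form factor therefore identifies both transitions without input from short-range statistics.

In the delocalized phases, polynomially many samples do not reach this intersection. In the fractal phase they give a time of order $N^{\gamma-1}\ln N$ that drifts with the sample size. The tolerance definition is better suited to numerical work, and it obeys Eq. (14) for every $\beta$. For the orthogonal class, a negative tail produces a true intersection at three times the tolerance time.

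Two questions remain open. For $\beta>2$, only a lower bound on $t_\times$ was obtained, although it already exceeds $N^{\gamma-1}$ by a power of $N$. The proofs also use the flat density of states of the circular model, and it is not known from this work whether the values $1/2$ and $1/4$ survive unfolding in the Hermitian model.

## References

[1] J. Šuntajs, J. Bonča, T. Prosen, and L. Vidmar, Phys. Rev. E **102**, 062144 (2020).

[2] N. Rosenzweig and C. E. Porter, Phys. Rev. **120**, 1698 (1960).

[3] V. E. Kravtsov, I. M. Khaymovich, E. Cuevas, and M. Amini, New J. Phys. **17**, 122002 (2015).

[4] W. Buijsman and Y. Bar Lev, *Circular Rosenzweig-Porter random matrix ensemble*, arXiv:2111.08031.

[5] W. Buijsman, *Long-range spectral statistics of the Rosenzweig-Porter model*, arXiv:2309.14043.

[6] A. Pandey, Chaos Solitons Fractals **5**, 1275 (1995).

[7] H. Kunz and B. Shapiro, Phys. Rev. E **58**, 400 (1998); arXiv:cond-mat/9802263.

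[8] A. Altland, M. Janssen, and B. Shapiro, Phys. Rev. E **56**, 1471 (1997).

[9] R. Barney, M. Winer, C. L. Baldwin, B. Swingle, and V. Galitski, *Spectral statistics of a minimal quantum glass model*, arXiv:2302.00703.

[10] D. Venturelli, L. F. Cugliandolo, G. Schehr, and M. Tarzia, SciPost Phys. **14**, 110 (2023).

[11] V. Delapalme, L. F. Cugliandolo, A. K. Hartmann, M. Tarzia, and D. Venturelli, J. Stat. Mech. (2026) 113301; arXiv:2607.09444.

[12] M. Duits and K. Johansson, *On mesoscopic equilibrium for linear statistics in Dyson's Brownian motion*, arXiv:1312.4295.

[13] J. Huang and B. Landon, *Local law and mesoscopic fluctuations of Dyson Brownian motion for general β and potential*, arXiv:1612.06306.

[14] P. J. Forrester and T. Nagao, Nucl. Phys. B **532**, 733 (1998).

[15] P. J. Forrester, M. Kieburg, S.-H. Li, and J. Zhang, *Dip-ramp-plateau for Dyson Brownian motion from the identity on U(N)*, arXiv:2206.14950.

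[16] F. J. Dyson, J. Math. Phys. **3**, 1191 (1962).

[17] E. Cépa and D. Lépingle, ESAIM Probab. Stat. **5**, 203 (2001).

[18] H. Awata, Y. Matsuo, S. Odake, and J. Shiraishi, *Excited states of Calogero-Sutherland model and singular vectors of the $W_N$ algebra*, arXiv:hep-th/9503043.

[19] A. N. Sergeev and A. P. Veselov, Proc. London Math. Soc. **111**, 63 (2015).

[20] D. J. Gross and W. Taylor, Nucl. Phys. B **400**, 181 (1993).

[21] A. Okounkov, *On the crossroads of enumerative geometry and geometric representation theory*, arXiv:1801.09818.

[22] T. Jiang and S. Matsumoto, Ann. Probab. **43**, 3279 (2015).

[23] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995).

[24] I. P. Goulden, Trans. Amer. Math. Soc. **344**, 421 (1994).

[25] R. E. Prange, Phys. Rev. Lett. **78**, 2280 (1997).
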